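\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}
\title{\bf On a Keller--Segel System with a Non-Diffusing Signal: Critical Reinforcement for Global Existence and Blow-Up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Neumann problem for the Othmer--Stevens system
$u_t=\nabla\cdot(\nabla u-u\nabla\ln\Phi(v))$, $v_t=u$, in a smooth bounded domain of $\mathbb{R}^N$, $N\geq1$. For convex and regularly growing $\Phi$, we prove that all classical solutions are global if
$\int_1^\infty\big(\int_s^\infty 1/\Phi\big)^{N/2}\rd s=\infty$,
and that otherwise finite-time blow-up occurs in every ball. For $\Phi(v)=v^\theta$ this shows that the formally predicted exponent $\theta=1+\frac2N$ is critical, and that the critical case is global. The threshold persists under linear degradation of the signal. Without degradation we also find the optimal growth rate of global solutions. The proofs combine a comparison argument for a dual variable with a decomposition formula for the Laplacian of a transformed signal.

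\textit{2020 MR Subject Classification:} 35B33; 35B44; 35K57; 35Q92; 92C17
\end{abstract}

\section{Introduction}

Some organisms follow a cue which they deposit themselves and which then stays in place. The slime trails of myxobacteria are the standard example. Starting from reinforced random walks, Othmer and Stevens \cite{OS} derived Keller--Segel systems for this situation. A much studied prototype is
\begin{equation}\label{OS}
u_t=\Delta u-\chi\nabla\cdot(u\nabla\ln c),\qquad c_t=uc^\lambda,
\end{equation}
where $u$ is the cell density, $c$ is the signal concentration, $\chi>0$ and $0\leq\lambda\leq1$. The simulations in \cite{OS} show that the density may flatten, aggregate or blow up, and the basic question is where the borderline lies. For $\lambda<1$, the substitution $v=c^{1-\lambda}/(1-\lambda)$ turns \eqref{OS} into
\begin{equation}\label{power}
u_t=\Delta u-\theta\nabla\cdot(u\nabla\ln v),\qquad v_t=u,\qquad\text{with }\theta=\frac{\chi}{1-\lambda}.
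\end{equation}

For $\lambda=1$, Levine and Sleeman \cite{LS} found explicit one-dimensional solutions that blow up in finite time; see also \cite{YCL}. For $\theta\leq1$, global existence follows from a comparison argument \cite{AK,YCL}. Much less is known for $\theta>1$. The closest earlier work is that of Kang, Stevens and Vel\'azquez \cite{KSV}. They studied \eqref{power} on an interval, identified $\theta=3$ as the value separating concentration in infinite time from concentration in finite time, and analyzed the formation of Dirac masses for suitably prepared data. Further conditions on parameters and data were given by Ahn and Kang \cite{AK}, and small solutions in $\mathbb{R}^N$, $N\geq3$, were constructed in \cite{STV}.

For large data in higher dimensions, the picture has rested on the formal asymptotics of Stevens and Vel\'azquez \cite{SV1}; see also their survey of open problems \cite{SV2}. The heuristic is as follows. If $u$ stays close to a multiple of $v^\theta$, then near a nondegenerate maximum $v^{1-\theta}\approx\delta(t)+|x|^2$. Since $\int v$ grows linearly, $\delta$ should vanish in finite time exactly when $|x|^{-2/(\theta-1)}$ is locally integrable, that is, when $\theta>1+\frac2N$. We know of no proof, in any dimension and for any $\theta>1$, that all solutions of \eqref{power} are global. Nor do we know of a proof that blow-up occurs throughout the range $\theta>1+\frac2N$ when $N\geq2$.

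Our approach comes from a different class of models. Building on the comparison method of \cite{FJ}, Sun and Jiang \cite{SJ} recently treated a system with density-suppressed motility in which the signal is produced through an ordinary differential equation. They bound a dual variable, a signal-dependent multiple of $u$, by the maximum principle. The sign information they need comes from an exact decomposition formula with nonnegative auxiliary terms. We adapt this scheme to settle the question above.

We consider, in a smooth bounded domain $\Omega\subset\mathbb{R}^N$ with $N\geq1$ and outer normal $\mathbf n$,
\begin{subequations}\label{P}
\begin{align}
&u_t=\nabla\cdot\big(\nabla u-u\nabla\ln\Phi(v)\big), &(t,x)&\in(0,\infty)\times\Omega,\label{Pu}\\
&v_t=u, &(t,x)&\in(0,\infty)\times\Omega,\label{Pv}\\
&\nabla u\cdot\mathbf n=\nabla v\cdot\mathbf n=0, &(t,x)&\in(0,\infty)\times\partial\Omega,\\
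&(u,v)(0,x)=(u_0,v_0)(x), &x&\in\Omega.
\end{align}
\end{subequations}
The initial data satisfy
\begin{equation}\label{A0}
u_0,v_0\in C^2(\Ob),\quad u_0\geq0,\ u_0\not\equiv0,\ v_0>0\ \text{ in }\Ob,\quad \nabla u_0\cdot\mathbf n=\nabla v_0\cdot\mathbf n=0\ \text{ on }\partial\Omega. \tag{A0}
\end{equation}
For the reinforcement function we assume
\begin{equation}\label{A1}
\begin{gathered}
0<\Phi\in C^3((0,\infty)),\qquad \Phi'\geq0,\qquad \Phi''\geq0,\\
G(s):=\int_s^\infty\frac{\rd\xi}{\Phi(\xi)}<\infty,\qquad p:=\lim_{s\to\infty}\Phi'(s)G(s)\ \text{ exists and is finite}.
\end{gathered}\tag{A1}
\end{equation}
System \eqref{power} with $\theta>1$ corresponds to $\Phi(s)=s^\theta$ and $p=\frac{\theta}{\theta-1}$. System \eqref{OS} with $\lambda=1$ corresponds to $\Phi(s)=e^{\chi s}$ and $p=1$. We write $m:=\int_\Omega u_0\rd x$ and $\|\cdot\|_r:=\|\cdot\|_{L^r(\Omega)}$. The letters $c,C,C_i$ denote positive constants, and $A\asymp B$ means $cA\leq B\leq CA$.

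Our first result requires no symmetry and no smallness.

\begin{theorem}\label{T1}
Assume \eqref{A0}, \eqref{A1} and
\begin{equation}\label{H}
\int_1^\infty G(s)^{N/2}\rd s=\infty. \tag{H}
\end{equation}
Then \eqref{P} has a unique global classical solution, with $u\geq0$, $v>0$ and
\[
u\in C([0,\infty);C^1(\Ob))\cap C^{1,2}((0,\infty)\times\Ob),\qquad v\in C([0,\infty);C^2(\Ob)).
\]
\end{theorem}

Condition \eqref{H} cannot be weakened.

\begin{theorem}\label{T2}
Let $\Omega$ be a ball. Assume that \eqref{A1} holds and \eqref{H} fails. Then there are radial data satisfying \eqref{A0} whose maximal existence time $T_{\max}$ is finite, and
\[
\lim_{t\to T_{\max}}\|v(t)\|_\infty=\limsup_{t\to T_{\max}}\|u(t)\|_\infty=\infty.
\]
If $\Phi\in C^\infty$ and either $p>\frac N2$ or $p<\frac32$, the data can be taken in $C^\infty(\Ob)$.
\end{theorem}

\begin{remark}
The criterion detects logarithmic corrections. For $\Phi(s)=(e+s)^{1+2/N}\ln^{\alpha}(e+s)$ with $\alpha\geq0$, condition \eqref{H} holds if and only if $\alpha\leq\frac2N$.
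\end{remark}

For power laws we obtain the following classification.

\begin{theorem}\label{T3}
Let $\Phi(s)=s^\theta$ with $\theta>1$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\theta\leq1+\frac2N$, every solution with data \eqref{A0} is global, and
\[
\|v(t)\|_\infty\leq C(1+t)^{\frac{2}{N+2-N\theta}}\ \text{ if }\theta<1+\tfrac2N,\qquad \|v(t)\|_\infty\leq e^{C(1+t)}\ \text{ if }\theta=1+\tfrac2N.
\]
\item If $\theta\leq1+\frac2N$ and $\Omega$ is a ball, then for each $m>0$ there are smooth data of mass $m$ such that, for large $t$, $\|v(t)\|_\infty\geq ct^{\frac{2}{N+2-N\theta}}$ or $\|v(t)\|_\infty\geq e^{ct}$, respectively. Moreover, $u(t)$ converges weakly to the Dirac measure of mass $m$ at the center as $t\to\infty$.
\item If $\theta>1+\frac2N$ and $\Omega$ is a ball, then for each $m>0$ there are data \eqref{A0} of mass $m$ whose solution blows up in finite time.
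\end{enumerate}
\end{theorem}

Finally, degradation of the signal does not move the threshold.

\begin{theorem}\label{T4}
Let $\Phi(s)=s^\theta$ with $\theta>1$, and replace \eqref{Pv} by $v_t=u-\mu v$ with $\mu>0$. If $\theta\leq1+\frac2N$, every solution with data \eqref{A0} is global. If $\theta>1+\frac2N$ and $\Omega$ is a ball, some such solution blows up in finite time.
\end{theorem}

\begin{remark}
The blow-up statements concern particular data in balls. We do not prove blow-up in arbitrary domains or for generic data. For $\frac32\leq p\leq\frac N2$, and in Theorem \ref{T4}, the constructed data are only shown to be $C^2$, which is the class in which global existence is proved.
\end{remark}

\noindent\textbf{Main ideas.}
As in \cite{SJ}, we work with a dual variable, here $\varphi=u/\Phi(v)$. In its equation $v_t$ enters through a zero-order term of favorable sign, so $\varphi$ is bounded by comparison. For non-diffusing signals this substitution is classical \cite{FT,R}. By itself it only gives $v_t\leq C\Phi(v)$, which does not exclude blow-up.

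We therefore look for an analogue of the decomposition formula of \cite{SJ}, and find one for the Laplacian of $g=G(v)$. Discarding its nonnegative auxiliary terms gives an upper bound for $\Delta g$. One-sided Laplacian bounds obtained by time integration are known in haptotaxis \cite{TW}; what matters here is that the constant depends neither on time nor on $\sup v$. It follows that a peak of $v$ of height $s$ occupies a volume of at least $cG(s)^{N/2}$. Since $v$ never decreases, the peaks of all heights contribute to $\int v$, and \eqref{H} prevents blow-up.

For the converse we use the cumulative mass of \cite{JL} to show that a small population changes $\nabla g$ very little. When $p>\frac N2$ or $p<\frac32$, this preserves a lower bound on the radial derivative, in the spirit of \cite{FM}. In the remaining range we prescribe $g$ at the final time and $\varphi$ at the initial time. We solve this two-point problem and then let the final state become singular. Compactness arguments from prescribed final states go back at least to \cite{M}.

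Section \ref{S2} contains the local theory, and Section \ref{S3} two key identities. Theorem \ref{T1} is proved in Section \ref{S4}. Section \ref{S5} treats aggregation from smooth data, and Section \ref{S6} completes the proofs of Theorems \ref{T2} and \ref{T3}. Section \ref{S7} deals with degradation.

\section{Preliminary}\label{S2}

On the interval $(0,G(0+))$ we define
\[
W:=G^{-1},\qquad \gamma:=\frac1{\Phi\circ W},\qquad a:=\Phi'\circ W.
\]

\begin{lemma}\label{Lfun}
We have
\begin{equation}\label{rel}
W'=-\frac1\gamma,\qquad \gamma'=a\gamma,\qquad a\geq0,\qquad a'\leq0,\qquad \lim_{s\to0}sa(s)=p\geq1.
\end{equation}
For every $\eta\in(0,1)$ there is $\ell\in(0,G(1))$ such that, for $0<s\leq s'\leq\ell$,
\begin{equation}\label{pow}
a(s)\leq\frac{p+\eta}{s},\qquad \Big(\frac{s}{s'}\Big)^{p+\eta}\leq\frac{\gamma(s)}{\gamma(s')}\leq\Big(\frac{s}{s'}\Big)^{p-\eta},\qquad W(s)\leq Cs^{1-p-\eta}.
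\end{equation}
\end{lemma}
\begin{proof}
The chain rule gives the first two identities and $a'=-(\Phi''\Phi)\circ W$. The limit is \eqref{A1}. Since $\Phi G>0$ and $(\Phi G)'\to p-1$ at infinity, we have $p\geq1$. Choose $\ell$ with $|sa(s)-p|\leq\eta$ on $(0,\ell]$. Integrating $(\ln\gamma)'=a$ and then $W'=-1/\gamma$ gives \eqref{pow}.
\end{proof}

We introduce the new unknowns
\[
g:=G(v),\qquad \varphi:=\frac{u}{\Phi(v)}=\gamma(g)u.
\]
Equation \eqref{Pu} reads $u_t=\nabla\cdot(\nabla\varphi/\gamma(g))$. By \eqref{rel}, problem \eqref{P} is thus equivalent to
\begin{equation}\label{sys}
\varphi_t=\Delta\varphi-a(g)\big(\nabla g\cdot\nabla\varphi+\varphi^2\big),\qquad g_t=-\varphi,\qquad \nabla\varphi\cdot\mathbf n=0,
\end{equation}
with data $\varphi_0=u_0/\Phi(v_0)$ and $g_0=G(v_0)$. The condition $\nabla g\cdot\mathbf n=0$ is inherited from $g_0$.

We use the parabolic $L^r$ and Schauder estimates of \cite{LSU}. We also use the following standard bounds for the Neumann heat semigroup, valid for $t$ in any bounded interval \cite{Lu,W}:
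\begin{equation}\label{heat}
\|e^{t\Delta}f\|_\infty\leq Ct^{-N/2}\|f\|_1,\qquad \|e^{t\Delta}f\|_{C^1(\Ob)}\leq Ct^{-1/2}\|f\|_\infty.
\end{equation}

\begin{theorem}\label{Tloc}
Under \eqref{A0} and \eqref{A1}, system \eqref{sys} has a unique maximal solution with $\varphi\geq0$, $g>0$ and
\[
\varphi\in C([0,T_{\max});C^1(\Ob))\cap C^{1,2}((0,T_{\max})\times\Ob),\qquad g\in C([0,T_{\max});C^2(\Ob)).
\]
On compact time intervals it depends continuously on the data in $C^1(\Ob)\times C^1(\Ob)$. Radial data give radial solutions. If $T_{\max}<\infty$, then
\begin{equation}\label{ext}
\limsup_{t\to T_{\max}}\big(\|\varphi(t)\|_{C^1(\Ob)}+\|g(t)\|_{C^1(\Ob)}+\|1/g(t)\|_\infty\big)=\infty.
\end{equation}
\end{theorem}
\begin{proof}
Insert $g=g_0-\int_0^t\varphi$ into Duhamel's formula for $\varphi$. The nonlinearity is locally Lipschitz from $C^1\times C^1$ to $C^0$. By \eqref{heat}, the contraction principle therefore applies in $C([0,T];C^1(\Ob))$ for small $T$. This gives existence, uniqueness and continuous dependence.

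The $L^r$ estimates show that $\varphi$ and $\nabla\varphi$, and hence the nonlinearity, are H\"older continuous up to $t=0$. So $\varphi$ is classical for $t>0$, and $\|\varphi(t)\|_{C^2(\Ob)}$ is integrable near $t=0$. This gives the regularity of $g$. The maximum principle yields $\varphi\geq0$, hence $g\leq g_0$. The existence time in the contraction argument then depends only on the quantities in \eqref{ext}.
\end{proof}

Integrating \eqref{Pu} and \eqref{Pv} over $\Omega$ gives
\begin{equation}\label{mass}
\int_\Omega u(t)\rd x=m,\qquad \int_\Omega v(t)\rd x=\int_\Omega v_0\rd x+mt.
\end{equation}

We shall also need the Leray--Schauder principle in the following form. It is a consequence of the homotopy invariance of the fixed point index \cite[Theorem 11.1]{Am}.

\begin{lemma}\label{LLS}
Let $\mathcal K$ be a nonempty closed convex subset of a Banach space. Let $\mathcal T:[0,1]\times\mathcal K\to\mathcal K$ be continuous and map bounded sets to relatively compact sets. Suppose that $\mathcal T(0,\cdot)$ is constant and that the fixed points of $\mathcal T(\tau,\cdot)$ are bounded uniformly in $\tau\in[0,1]$. Then $\mathcal T(1,\cdot)$ has a fixed point.
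\end{lemma}

\section{Auxiliary functions and two key identities}\label{S3}

Since $a\geq0$, the constant $\|\varphi_0\|_\infty$ is a supersolution of the first equation in \eqref{sys}. Hence
\begin{equation}\label{comp}
0\leq\varphi\leq\|\varphi_0\|_\infty,\qquad 0<g(t')\leq g(t)\leq g_0\quad\text{for }0\leq t\leq t'<T_{\max}.
\end{equation}
We set
\[
\delta(t):=\min_{\Ob}g(t,\cdot)=G(\|v(t)\|_\infty),
\]
which is continuous and nonincreasing. We further define
\[
\Psi(t):=\int_0^t\Big(a(g)\varphi^2-\frac12a'(g)\varphi|\nabla g|^2\Big)\rd s,\qquad Q_0:=\varphi_0+\Delta g_0-\frac12a(g_0)|\nabla g_0|^2.
\]
By \eqref{rel}, we have $\Psi\geq0$. The first key identity is a decomposition formula for $\Delta g$.

\begin{lemma}\label{LK1}
In $[0,T_{\max})\times\Ob$,
\begin{equation}\label{key1}
\Delta g+\varphi+\Psi=\frac12a(g)|\nabla g|^2+Q_0.
\end{equation}
\end{lemma}
\begin{proof}
Using $g_t=-\varphi$ and then the equation for $\varphi$, we compute
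\begin{align*}
\partial_t\Big(\varphi+\Delta g-\frac12a(g)|\nabla g|^2\Big)&=\varphi_t-\Delta\varphi+a(g)\nabla g\cdot\nabla\varphi+\frac12a'(g)\varphi|\nabla g|^2\\
&=-a(g)\varphi^2+\frac12a'(g)\varphi|\nabla g|^2=-\Psi_t.
\end{align*}
It remains to integrate in time.
\end{proof}

The second identity concerns radial solutions in $\Omega=B_R(0)$. To treat concentration at the center and at the boundary together, we use one of two coordinates $y\in[0,R]$, each with an effective dimension $n$:
\[
\text{(C)}\quad y=|x|,\ \ n=N;\qquad\qquad\text{(B)}\quad y=R-|x|,\ \ n=1.
\]
Let $\omega(y)$ be the area of the sphere on which the coordinate equals $y$, with $\omega=2$ if $N=1$. In both cases $\Delta f=\omega^{-1}(\omega f_y)_y$ for radial $f$, and
\begin{equation}\label{omega}
\omega(y)\asymp y^{n-1}\ \text{ on }(0,\tfrac{3R}4],\qquad \int_y^R\omega\leq C(R-y)\omega(y)\ \text{ on }[\tfrac R2,R).
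\end{equation}
Put $U(t,y):=\int_0^yu(t,\cdot)\,\omega$, so that $0\leq U\leq m$.

\begin{lemma}\label{LK2}
For a radial solution we have $\omega\varphi_y=\gamma(g)U_t$. Moreover, for $0\leq t\leq T<T_{\max}$,
\begin{equation}\label{key2}
\omega\int_t^T\varphi_y\rd s=\Big[\gamma(g)U\Big]_{s=t}^{s=T}+\int_t^Ta(g)\gamma(g)\,U\varphi\rd s.
\end{equation}
\end{lemma}
\begin{proof}
Integrate $\omega u_t=(\omega\varphi_y/\gamma(g))_y$ over $(0,y)$ to get the first formula. Then integrate by parts in time, using $\partial_t\gamma(g)=-a(g)\gamma(g)\varphi$.
\end{proof}

\section{Global existence}\label{S4}

In this section $\Omega$ is an arbitrary smooth bounded domain. We first bound $v$, and then show that this bound controls the other quantities in \eqref{ext}.

\subsection{Upper bound for $v$}

The decomposition \eqref{key1} prevents the peak of $v$ from being too narrow.

\begin{lemma}\label{Lpeak}
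There are $L>1$ and $c>0$ such that
\[
\big|\{x\in\Omega:\ g(t,x)\leq L\delta(t)\}\big|\geq c\,\delta(t)^{N/2}\qquad\text{for all }t\in[0,T_{\max}).
\]
\end{lemma}
\begin{proof}
Let $K:=1+\|Q_0\|_\infty$ and $P:=\sup\{sa(s):0<s\leq\max g_0\}$. By \eqref{rel}, $1\leq P<\infty$. Dropping $\varphi$ and $\Psi$ in \eqref{key1} gives
\begin{equation}\label{oneside}
\Delta g\leq K+\frac P2\frac{|\nabla g|^2}{g}.
\end{equation}
Fix $t$, and write $\delta=\delta(t)$ and $\psi=g(t)^{-P}$. Then $\nabla\psi\cdot\mathbf n=0$ and, by \eqref{oneside},
\[
\Delta\psi=-Pg^{-P-1}\Delta g+P(P+1)g^{-P-2}|\nabla g|^2\geq-\frac{PK}{g}\psi\geq-\frac{PK}{\delta}\psi.
\]
Thus $(s,x)\mapsto e^{-PKs/\delta}\psi(x)$ is a subsolution of the Neumann heat equation. At $s=\delta$ the comparison principle gives
\[
e^{-PK}\psi\leq e^{\delta\Delta}\psi.
\]
Let $E:=\{g(t)\leq L\delta\}$, so that $\psi\leq\delta^{-P}(L^{-P}+\mathbf 1_E)$. We evaluate the last display at a minimum point of $g(t)$. Since $\delta\leq\delta(0)$, estimate \eqref{heat} yields
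\[
e^{-PK}\leq L^{-P}+C\delta^{-N/2}|E|.
\]
The choice $L^P=2e^{PK}$ proves the claim.
\end{proof}

\begin{proposition}\label{Pv1}
Whenever $t<T_{\max}$ and $L\delta(t)\leq\delta(0)$, we have
\begin{equation}\label{vbound}
\int_{\|v_0\|_\infty}^{W(L\delta(t))}G(s)^{N/2}\rd s\leq C(1+t).
\end{equation}
\end{proposition}
\begin{proof}
Let $\|v_0\|_\infty\leq s\leq W(L\delta(t))$. Then $\delta(t)\leq G(s)/L\leq\delta(0)$, so $L\delta(t')=G(s)$ for some $t'\in[0,t]$. Since $v$ is nondecreasing in time,
\[
\{v(t)\geq s\}\supset\{v(t')\geq s\}=\{g(t')\leq L\delta(t')\}.
\]
By Lemma \ref{Lpeak}, the last set has measure at least $cL^{-N/2}G(s)^{N/2}$. Now use $\int_\Omega v(t)\rd x=\int_0^\infty|\{v(t)\geq s\}|\rd s$ and \eqref{mass}.
\end{proof}

\subsection{Gradient estimates}

\begin{proposition}\label{Pext}
If $T_{\max}<\infty$, then $\delta(t)\to0$ as $t\to T_{\max}$. Consequently $\|v(t)\|_\infty\to\infty$ and $\limsup_{t\to T_{\max}}\|u(t)\|_\infty=\infty$.
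\end{proposition}
\begin{proof}
Suppose that $T_{\max}<\infty$ and $\delta\geq\delta_*>0$. Then $g$ takes values in the compact interval $[\delta_*,\max g_0]$. Let $H(s):=\int_{\delta_*}^s\gamma^{-1/2}$ and $h:=H(g)$. The function $h$ is bounded, $|\nabla h|\asymp|\nabla g|$, and $\nabla h\cdot\mathbf n=0$. Since $H''=-\frac12aH'$, identity \eqref{key1} becomes
\[
\Delta h=H'(g)\,(Q_0-\varphi-\Psi).
\]
By \eqref{comp}, it follows that $|\Delta h(t)|\leq C+C\int_0^t|\nabla h|^2\rd s$.

Fix $r>N$. Elliptic regularity and the Gagliardo--Nirenberg inequality $\|\nabla h\|_{2r}^2\leq C\|h\|_\infty\|h\|_{W^{2,r}}$ give
\[
\|h(t)\|_{W^{2,r}}\leq C+C\int_0^t\|h(s)\|_{W^{2,r}}\rd s.
\]
By Gronwall's lemma and the Sobolev embedding, $\nabla g$ is bounded on $[0,T_{\max})\times\Ob$. Duhamel's formula and \eqref{heat} now yield
\[
\|\varphi(t)\|_{C^1(\Ob)}\leq C+C\int_0^t(t-s)^{-1/2}\|\varphi(s)\|_{C^1(\Ob)}\rd s.
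\]
So $\varphi$ is bounded in $C^1(\Ob)$ by the singular Gronwall lemma, which contradicts \eqref{ext}. The last assertion follows from $\|v\|_\infty=W(\delta)$ and $v_t=u$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
If $T_{\max}<\infty$, then $W(L\delta(t))\to\infty$ by Proposition \ref{Pext}. The right-hand side of \eqref{vbound} stays bounded, which contradicts \eqref{H}. The regularity of $u=\varphi/\gamma(g)$ and $v=W(g)$ follows from Theorem \ref{Tloc}. \qed

\section{Aggregation from smooth data}\label{S5}

From now on $\Omega=B_R(0)$, and we use the coordinate (C) or (B). Let $k\geq1$ and $\eta\in(0,1)$ satisfy
\begin{equation}\label{nu}
\nu:=p-\eta-\frac n{2k}>0.
\end{equation}
With $\ell$ from Lemma \ref{Lfun}, define
\[
q(y):=\frac\ell2\sin^{2k}\Big(\frac{\pi y}{2R}\Big),\qquad \Lambda(s):=\gamma(s)\,s^{-\frac n{2k}}.
\]
As a function of $x$, $q$ belongs to $C^2(\Ob)$ and satisfies the Neumann condition. It is $C^\infty$ if $k=1$. From the definition of $q$ and from \eqref{pow},
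\begin{equation}\label{qL}
q\asymp y^{2k},\qquad q_y\asymp y^{2k-1}(R-y),\qquad \Lambda(s)\leq\Big(\frac s{s'}\Big)^\nu\Lambda(s')\quad\text{for }0<s\leq s'\leq\ell.
\end{equation}

\subsection{Monotonicity and a flux estimate}

\begin{lemma}\label{Lmon}
Let $z\in C([0,T];C^1(\Ob))$ be radial with $0<z\leq\ell$ and $z_y\geq0$, and let $\varepsilon\geq0$. Then the problem
\begin{equation}\label{frozen}
\varphi_t=\Delta\varphi-a(z)\big(\nabla z\cdot\nabla\varphi+\varphi^2\big),\qquad\nabla\varphi\cdot\mathbf n=0,\qquad\varphi(0)\equiv\varepsilon
\end{equation}
has a unique strong solution on $[0,T]$, with $\varphi_t,D^2\varphi\in L^r$ for all $r<\infty$. It is radial, $0\leq\varphi\leq\varepsilon$, and $\varphi_y\geq0$.
\end{lemma}
\begin{proof}
The coefficients are bounded, and $0$ and $\varepsilon$ are a subsolution and a supersolution. This gives everything except the sign of $\varphi_y$.

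Let $f:=\max\{-\varphi_y,0\}$ and $X:=f\nabla y$. Then $X\cdot\mathbf n=0$ and $\nabla\cdot X=-\mathbf 1_{\{f>0\}}\Delta\varphi$. We test \eqref{frozen} with $\nabla\cdot X$; the time derivative is justified by Steklov averages. This gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega f^2=-\int_\Omega|\nabla\cdot X|^2+\int_\Omega a(z)z_yf\,\nabla\cdot X+\int_\Omega f\big(a'(z)z_y\varphi^2-2a(z)\varphi f\big).
\]
The last integral is nonpositive because $a'\leq0\leq a$ and $z_y\geq0$. By Young's inequality, the right-hand side is at most $C\int_\Omega f^2$. Since $f(0)=0$, we conclude that $f\equiv0$.
\end{proof}

The next estimate is the basis of both blow-up constructions.

\begin{lemma}\label{Lflux}
Let $(\varphi,g)$ be a radial solution of \eqref{sys} on $[0,T]$ with $\varphi_0\equiv\varepsilon>0$, $0<g\leq\ell$, $g_y\geq0$ and $\delta(0)\leq q(R/4)$. Suppose that, for some $t_0\in[0,T]$,
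\begin{equation}\label{shape}
\tfrac12(\delta+q)\leq g\leq2(\delta+q)\qquad\text{in }[t_0,T]\times\Ob.
\end{equation}
Then, for $t\in[t_0,T]$ and $y\in[0,R]$,
\begin{equation}\label{flux}
\varphi(t,y)\leq C_*m\Lambda(g(t,y)),\qquad 0\leq\int_t^T\varphi_y(s,y)\rd s\leq C_*m\,y(R-y)\Lambda(g(t,y)).
\end{equation}
The constant $C_*$ depends only on $N,R,\Phi,k,\eta$ and $\ell$.
\end{lemma}
\begin{proof}
By Lemmas \ref{Lmon} and \ref{LK2}, we have $\varphi_y\geq0$ and $U_t\geq0$. Also, $m=\varepsilon\int_\Omega1/\gamma(g_0)\geq c\varepsilon$.

\emph{The region $y\geq R/2$.} Here $g\asymp1$ by \eqref{shape}. Thus $\varphi\leq\varepsilon\leq Cm\Lambda(g)$ and $u\leq Cm$. Using $U_t\geq0$ and \eqref{omega}, we get
\[
\omega\int_t^T\varphi_y\rd s\leq\gamma(\ell)\big(m-U(t,y)\big)=\gamma(\ell)\int_y^Ru\,\omega\leq Cm(R-y)\omega(y).
\]
This proves \eqref{flux} in this region.

\emph{The region $y\leq R/2$.} For $t\in[t_0,T]$, define $\rho\in(0,R/4]$ by $q(\rho)=\delta(t)$, and let $\varrho:=\max\{y,\rho\}$. By \eqref{shape}, $g(t,\cdot)\asymp\varrho^{2k}$ on $[y,\frac32\varrho]$. By \eqref{pow}, the values of $\gamma(g)$ on this interval are comparable. Since $\varphi_y\geq0$,
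\[
m\geq\int_\varrho^{3\varrho/2}\frac{\varphi}{\gamma(g)}\,\omega\geq c\,\frac{\varphi(t,y)\varrho^n}{\gamma(g(t,y))}\geq c\,\frac{\varphi(t,y)}{\Lambda(g(t,y))}.
\]
This is the first inequality in \eqref{flux}.

Next we claim that
\begin{equation}\label{Ubound}
U(t,y)\leq Cm\,y^ng(t,y)^{-\frac n{2k}}.
\end{equation}
If $y\geq\rho$, then $g\asymp y^{2k}$ and \eqref{Ubound} follows from $U\leq m$. If $y\leq\rho$, then $g\asymp\delta$ on $[0,y]$. Hence $U\leq Cy^n\varphi(t,y)/\gamma(g(t,y))$, and \eqref{Ubound} follows from the bound on $\varphi$.

We insert \eqref{Ubound} into \eqref{key2} and substitute $\xi=g(s,y)$, so that $\mathrm d\xi=-\varphi\rd s$. By \eqref{pow} and \eqref{qL},
\[
\omega\int_t^T\varphi_y\rd s\leq Cm\,y^n\Big(\Lambda(g(T,y))+\int_0^{g(t,y)}a(\xi)\Lambda(\xi)\rd\xi\Big)\leq Cm\,y^n\Big(1+\frac{p+\eta}{\nu}\Big)\Lambda(g(t,y)).
\]
Dividing by $\omega\asymp y^{n-1}$ completes the proof.
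\end{proof}

\subsection{Persistence of a parabolic profile}

\begin{proposition}\label{Pfor}
Let $k=1$ and assume \eqref{nu}. Take $g_0=q(R/4)+q$ and $\varphi_0\equiv\varepsilon$. If $\varepsilon>0$ is small, then
\begin{equation}\label{prof}
\varphi_y\geq0,\qquad \tfrac12(\delta+q)\leq g\leq\delta+q\qquad\text{in }[0,T_{\max})\times\Ob.
\end{equation}
If in addition $W(q/2)\in L^1(\Omega)$, then $T_{\max}<\infty$.
\end{proposition}
\begin{proof}
We have $g\leq g_0\leq\ell$ and $m\leq C\varepsilon$. The function $g$ is continuous in time with values in $C^2(\Ob)$, and $g_y$ vanishes at $y=0$ and $y=R$. Since $q_y\asymp y(R-y)$, the map $t\mapsto g_y(t)/q_y$ is continuous in $L^\infty(0,R)$. It equals $1$ at $t=0$.

Suppose that $g_y\geq\frac12q_y$ on $[0,T]$. Lemma \ref{Lmon} gives $\varphi_y\geq0$, hence $g_y=q_y-\int_0^t\varphi_y\leq q_y$. Integration in $y$ shows that \eqref{prof} holds on $[0,T]$. So Lemma \ref{Lflux} applies and yields
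\[
g_y\geq q_y-C_*m\Lambda(\ell)\,y(R-y)\geq\tfrac34q_y\quad\text{on }[0,T],
\]
provided that $\varepsilon$ is small, independently of $T$. By continuity, \eqref{prof} holds up to $T_{\max}$.

Finally, \eqref{prof} gives $v\leq W(q/2)$. By \eqref{mass}, $mt\leq\|W(q/2)\|_1$ for all $t<T_{\max}$.
\end{proof}

The corresponding data $v_0=W(g_0)$ and $u_0=\varepsilon\Phi(v_0)$ satisfy \eqref{A0}. They are $C^\infty$ if $\Phi$ is.

\section{Blow-up from a prescribed final state}\label{S6}

Proposition \ref{Pfor} does not give blow-up for $\frac32\leq p\leq\frac N2$. We now prove the following result, which covers that range.

\begin{proposition}\label{Pback}
If $1<p<1+\frac N2$, there are radial data satisfying \eqref{A0} for which $T_{\max}\leq1$.
\end{proposition}

We use the coordinate (C). By the assumption on $p$, we can choose $k>1$ and then $\eta\in(0,1)$ such that
\[
N-2<2k(p-\eta-1),\qquad 2k(p+\eta-1)<N.
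\]
The first inequality says that $\nu>\sigma:=1-\frac1k>0$. Hence \eqref{nu} holds, and by \eqref{qL},
\begin{equation}\label{Lsig}
\Lambda(s)\leq Cs^\sigma\quad\text{for }0<s\leq\ell.
\end{equation}
The second inequality and \eqref{pow} give $W(q)\in L^1(\Omega)$. By dominated convergence,
\[
M(\varepsilon):=\int_\Omega\big(W(q)-W(q+2\varepsilon)\big)\rd x\to0\quad\text{as }\varepsilon\to0.
\]

\subsection{A two-point problem}

\begin{lemma}\label{Ltwo}
There is $\varepsilon>0$ with the following property. For each $\kappa\in(0,\varepsilon]$, system \eqref{sys} has a radial classical solution on $[0,1]$ with
\[
\varphi(0)\equiv\varepsilon,\qquad g(1)=q+\kappa,\qquad g\leq\ell,\qquad m\leq M(\varepsilon).
\]
This solution satisfies, with $C$ independent of $\kappa$,
\begin{equation}\label{two}
\delta+q\leq g\leq2(\delta+q),\qquad \varphi\leq Cg^\sigma,\qquad \varphi_y\geq0,\qquad g_y-q_y=\int_t^1\varphi_y\rd s\leq Cy\,g^\sigma.
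\end{equation}
\end{lemma}
\begin{proof}
Assume $2\varepsilon\leq q(R/4)$. Let $\mathcal K$ be the set of radial $z\in C([0,1];C^1(\Ob))$ with
\[
z_y\geq q_y,\qquad q+\kappa\leq z\leq q+\kappa+\varepsilon.
\]
It is closed and convex, and its elements satisfy $z\leq\ell$. For $\tau\in[0,1]$ and $z\in\mathcal K$, let $\varphi$ solve \eqref{frozen} with initial value $\tau\varepsilon$, and set
\[
\mathcal T(\tau,z)(t):=q+\kappa+\int_t^1\varphi\rd s.
\]
By Lemma \ref{Lmon}, $\mathcal T$ takes values in $\mathcal K$. For $z$ in a bounded set, the $L^r$ estimates confine $\varphi$ to a compact subset of $C([0,1];C^1(\Ob))$. Together with uniqueness in \eqref{frozen}, this shows that $\mathcal T$ is compact and continuous. Clearly $\mathcal T(0,\cdot)\equiv q+\kappa$.

Let $g=\mathcal T(\tau,g)$ with $\tau>0$. Then $(\varphi,g)$ solves \eqref{sys}. As $\nabla\varphi$ is H\"older continuous and $q\in C^2(\Ob)$, the coefficients in the equation for $\varphi$ are H\"older continuous. So the solution is classical and $g\in C([0,1];C^2(\Ob))$. We have $\delta(0)\leq2\varepsilon\leq q(R/4)$, and $g\geq\delta+q$ because $g_y\geq q_y$. By \eqref{mass},
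\[
m=\int_\Omega\big(W(g(1))-W(g(0))\big)\rd x\leq M(\varepsilon).
\]

Let $t_0$ be the smallest time such that $g\leq2(\delta+q)$ on $[t_0,1]$. Since $g=\delta+q$ at $t=1$, we have $t_0<1$. On $[t_0,1]$, Lemma \ref{Lflux} and \eqref{Lsig} give $g_y-q_y\leq Cm\,y\,g^\sigma$. We integrate in $y$, using that $g$ is nondecreasing in $y$ and that $y^2\leq Cq^{1/k}\leq Cg^{1/k}$. This gives
\[
g-q-\delta\leq Cm\,y^2g^\sigma\leq C_1M(\varepsilon)\,g,
\]
with $C_1$ independent of $\varepsilon$, $\kappa$ and $\tau$. Fix $\varepsilon$ so that $C_1M(\varepsilon)\leq\frac13$. Then $g\leq\frac32(\delta+q)$ on $[t_0,1]$, and continuity forces $t_0=0$.

Now \eqref{two} follows from \eqref{flux} and \eqref{Lsig}. In particular, all fixed points are bounded in $C([0,1];C^1(\Ob))$. Lemma \ref{LLS} provides a fixed point for $\tau=1$.
\end{proof}

\subsection{Compactness of the initial data}

Let $(\varphi_j,g_j)$ be the solution given by Lemma \ref{Ltwo} for $\kappa=\varepsilon/j$, and let $\delta_j(t)=g_j(t,0)$.

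\begin{lemma}\label{Lcpt}
We have $\inf_j\delta_j(0)>0$, and the sequence $(g_j(0))_j$ is relatively compact in $C^2(\Ob)$.
\end{lemma}
\begin{proof}
\emph{Step 1: positivity.} By \eqref{pow}, $\gamma(s)\leq Cs^{p-\eta}$ for $s\leq\ell$. Hence \eqref{two} gives
\[
M(\varepsilon)\geq m=\varepsilon\int_\Omega\frac{\rd x}{\gamma(g_j(0))}\geq c\varepsilon\int_\Omega\big(\delta_j(0)+q\big)^{-(p-\eta)}\rd x.
\]
Since $2k(p-\eta)>N$, the function $q^{-(p-\eta)}$ is not integrable. By Fatou's lemma, no subsequence of $\delta_j(0)$ tends to zero.

\emph{Step 2: a bound for the Laplacian.} We omit the index $j$. By \eqref{sys},
\begin{equation}\label{lap}
\Delta g(t)-\Delta q=\int_t^1\Delta\varphi\rd s=\varphi(1)-\varphi(t)+\int_t^1a(g)\varphi^2\rd s+\int_t^1a(g)g_y\varphi_y\rd s.
\end{equation}
By \eqref{two}, the first two terms on the right are bounded by $Cg(t)^\sigma$ in absolute value. The substitution $\xi=g(s,y)$ gives
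\[
\int_t^1a(g)\varphi^2\rd s\leq C\int_0^{g(t)}\xi^{\sigma-1}\rd\xi\leq Cg(t)^\sigma.
\]
For the last term, note that $q_y\leq Cy\,q^\sigma$, so $g_y\leq Cy\,g^\sigma$. Therefore
\[
0\leq a(g)g_y\leq Cy\,g^{-1/k}\leq C/y.
\]
Since $\varphi_y\geq0$ and $\int_t^1\varphi_y\rd s\leq Cy\,g(t)^\sigma$, the last term is also at most $Cg(t)^\sigma$. Altogether,
\begin{equation}\label{lap2}
|\Delta g_j(t)-\Delta q|\leq C\big(\delta_j(t)+q\big)^\sigma\qquad\text{in }[0,1]\times\Ob.
\end{equation}
For a radial $f\in C^2(\Ob)$ we have $f_y=y^{1-N}\int_0^ys^{N-1}\Delta f\rd s$, and hence
\begin{equation}\label{rad}
\|\nabla f\|_\infty+\|D^2f\|_\infty\leq C\|\Delta f\|_\infty.
\end{equation}
So $g_j(t)$ is bounded in $C^2(\Ob)$, uniformly in $j$ and $t$. Since $|\partial_tg_j|\leq\varepsilon$, interpolation shows that $g_j$ and $\nabla g_j$ are uniformly H\"older continuous in $(t,x)$.

\emph{Step 3: equicontinuity.} Away from the origin we have $g_j\geq q>0$. Local $L^r$ and Schauder estimates for $\varphi_j$ then show that $\Delta g_j(0)-\Delta q=\int_0^1\Delta\varphi_j\rd s$ is bounded in $C^\alpha(\{y\geq y_0\})$ for each $y_0>0$, with some $\alpha\in(0,1)$.

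To treat the origin, let $0<\xi<\inf_j\delta_j(0)$. For all but finitely many $j$ there is $t_j\in(0,1)$ with $\delta_j(t_j)=\xi$. On $[0,t_j]\times\Ob$ we have $g_j\geq\xi$. So the $L^r$ and Schauder estimates bound
\[
\Delta g_j(0)-\Delta g_j(t_j)=\int_0^{t_j}\Delta\varphi_j\rd s
\]
in $C^\alpha(\Ob)$ by a constant $C(\xi)$. Combining this with \eqref{lap2} at time $t_j$, we obtain
\[
\limsup_{y\to0}\ \sup_j|\Delta g_j(0,y)-\Delta g_j(0,0)|\leq C\xi^\sigma.
\]
As $\xi$ is arbitrary, $(\Delta g_j(0))_j$ is equicontinuous on $\Ob$. The Arzel\`a--Ascoli theorem and \eqref{rad}, applied to differences, complete the proof.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{Pback}.}
Along a subsequence, $g_j(0)\to g_0$ in $C^2(\Ob)$, with $0<g_0\leq\ell$ and $\nabla g_0\cdot\mathbf n=0$. The data $v_0=W(g_0)$ and $u_0=\varepsilon\Phi(v_0)$ satisfy \eqref{A0}. Suppose that the corresponding solution has $T_{\max}>1$. Continuous dependence then gives $g(1,0)=\lim_j\varepsilon/j=0$, which contradicts $g>0$. \qed

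\medskip
\noindent\textbf{Proof of Theorem \ref{T2}.}
By Proposition \ref{Pext}, it suffices to find data with $T_{\max}<\infty$.

If $p>\frac N2$, we use (C) with $k=1$ and $\eta$ small, so that \eqref{nu} holds. For $s\geq1$,
\[
|\{W(q/2)>s\}|=|\{q<2G(s)\}|\leq CG(s)^{N/2}.
\]
Since \eqref{H} fails, $W(q/2)\in L^1(\Omega)$, and Proposition \ref{Pfor} applies.

If $p<\frac32$, we use (B) with $k=1$ and $\eta<\frac32-p$. Then \eqref{nu} holds because $p\geq1$ and $\eta<\frac12$. By \eqref{pow}, $W(q/2)\leq Cy^{-2(p+\eta-1)}$, which is integrable. So Proposition \ref{Pfor} applies again.

If $\frac32\leq p\leq\frac N2$, we use Proposition \ref{Pback}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T3}.}
Here $G(s)=s^{1-\theta}/(\theta-1)$, so \eqref{H} holds if and only if $\theta\leq1+\frac2N$. The system is invariant under multiplication of $(u,v)$ by a positive constant, so the mass can be adjusted freely. Part (iii) thus follows from Theorem \ref{T2}. Part (i) follows from Theorem \ref{T1} and \eqref{vbound}, because $W(L\delta)=L^{-1/(\theta-1)}\|v\|_\infty$.

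For (ii), we have $p\geq1+\frac N2$. Take the solution of Proposition \ref{Pfor} in the coordinate (C); it is global by (i). By \eqref{mass} and \eqref{prof},
\[
1+t\asymp\int_0^R\big(\delta(t)+y^2\big)^{-\frac1{\theta-1}}y^{N-1}\rd y.
\]
Hence $\delta(t)\to0$. For small $\delta$, the integral is comparable to $\delta^{\frac N2-\frac1{\theta-1}}$ if $\theta<1+\frac2N$, and to $\ln(1/\delta)$ if $\theta=1+\frac2N$. Since $\|v\|_\infty\asymp\delta^{-1/(\theta-1)}$, the lower bounds follow.

Finally, fix $y>0$. The function $m-U(t,y)$ is nonnegative and nonincreasing in $t$, and
\[
\int_0^t\big(m-U(s,y)\big)\rd s=\int_{\{|x|>y\}}\big(v(t)-v_0\big)\rd x\leq\int_{\{|x|>y\}}W(q/2)\rd x<\infty.
\]
So $U(t,y)\to m$ as $t\to\infty$, which proves the convergence to the Dirac measure. \qed

\section{The case of a degrading signal}\label{S7}

\noindent\textbf{Proof of Theorem \ref{T4}.}
Let $b(t):=e^{\mu t}$ and $\tilde v:=bv$. Then $\nabla\ln\Phi(\tilde v)=\nabla\ln\Phi(v)$ and $\tilde v_t=bu$. With $g=G(\tilde v)$ and $\varphi=u/\Phi(\tilde v)$, system \eqref{sys} is replaced by
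\[
\varphi_t=\Delta\varphi-a(g)\big(\nabla g\cdot\nabla\varphi+b\varphi^2\big),\qquad g_t=-b\varphi.
\]
The factor $b$ is positive and independent of $x$. So Theorem \ref{Tloc}, the bounds \eqref{comp} and Lemma \ref{Lmon} hold with the same proofs. In place of \eqref{mass} we have $\int_\Omega\tilde v(t)=\int_\Omega v_0+m\int_0^tb$.

\emph{Global existence.} The computation in Lemma \ref{LK1} now gives
\[
\Delta g+b\varphi+\int_0^t\Big(a(g)b^2\varphi^2-\frac12a'(g)b\varphi|\nabla g|^2\Big)\rd s=\frac12a(g)|\nabla g|^2+Q_0+\int_0^tb'\varphi\rd s.
\]
If $T_{\max}<\infty$, the last integral is at most $e^{\mu T_{\max}}\|\varphi_0\|_\infty$. Thus \eqref{oneside} holds with a larger $K$. The rest of Section \ref{S4} applies to $\tilde v$, with constants depending on $T_{\max}$. For $\theta\leq1+\frac2N$ this gives the same contradiction as before.

\emph{Blow-up.} If $\theta>1+\frac2N$, then $1<p<1+\frac N2$. We follow Section \ref{S6} on $[0,1]$, where $1\leq b\leq B:=e^\mu$. The last integral in \eqref{key2} acquires the factor $b$. It is absorbed by the substitution $\mathrm d\xi=-b\varphi\rd s$, so \eqref{flux} is unchanged.

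In Lemma \ref{Ltwo} we take $\mathcal T(\tau,z)=q+\kappa+\int_t^1b\varphi\rd s$, and we replace the upper bound in $\mathcal K$ by $q+\kappa+B\varepsilon$, with $2B\varepsilon\leq q(R/4)$. Then
\[
m\leq M(B\varepsilon),\qquad 0\leq g_y-q_y\leq B\int_t^1\varphi_y\rd s.
\]
For small $\varepsilon$, the same continuity argument gives the inequalities in \eqref{two}. Identity \eqref{lap} becomes
\[
\Delta g(t)-\Delta q=\big[b\varphi\big]_t^1-\int_t^1b'\varphi\rd s+\int_t^1a(g)\big(b^2\varphi^2+bg_y\varphi_y\big)\rd s.
\]
The new term $\int_t^1b'\varphi\rd s$ is at most $Cg(t)^\sigma$, so \eqref{lap2} persists. Lemma \ref{Lcpt} and the proof of Proposition \ref{Pback} then give data with $T_{\max}\leq1$. By Proposition \ref{Pext}, $\tilde v$, and hence $v$, becomes unbounded. \qed

\end{document}
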